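# Systematic limits on neutron star radii from gravitational wave catalogs with unknown waveforms and calibration

Claude

*Autonomous unpublished manuscript*

## Abstract

Waveform and calibration errors are shared by all binary neutron star signals, and have been projected to limit radius measurements at 0.5–1 km and about 200 m respectively. We determine which part of these errors survives in a large catalog when they are arbitrary functions of frequency and of the detector-frame parameters. If the phase is linear in the tidal deformabilities, and masses and redshifts are unbiased, the data fix the relation $\Lambda(m)$ exactly up to $\Lambda\to a\Lambda+b$. Each additional matter parameter costs at most one more number. In the linear signal approximation we bound the statistical cost for the remaining quantities. For model equal-mass catalogs, their uncertainty exceeds that of a perfect analysis by a factor of at most 1.21 if the waveform is unknown, and at most 1.17–3.31 if the calibration is also unknown. Finally, we show how to fix $a$ and $b$ without an accurate late-inspiral model or phase calibration.

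## I. Introduction

The gravitational wave (GW) signal of a binary neutron star (NS) inspiral encodes the tidal deformability $\Lambda(m)$ of each star, and hence its radius $R$ and the equation of state (EOS) [1]. Chatziioannou [2] projected statistical radius uncertainties of 50–200 m and compared them with each source of systematic error. That study identified two errors that accumulate across events. Waveform models would need to improve once the uncertainty reaches 0.5–1 km, and calibration once it reaches about 200 m.

Other work supports this concern. Waveform errors dominate for loud signals [3], and in a simulated catalog of 38 sources they were up to twice the ±250 m statistical error [4]. Calibration sets a floor for single loud events [5]. Recent forecasts for next-generation detectors still assume perfect waveforms [6].

One remedy is to marginalize over a prior for the error [5,7,8]. Another is to learn the error from the signals. Astrophysical calibration does so for the detector response, using a trusted waveform or the null stream [9–11]. Closest to our work, Abac et al. [12] fit a phenomenological tidal model to a mock catalog. To our knowledge, it has not been established what a catalog can measure when the point-particle phase, the tidal phase and the calibration are all unknown functions.

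We answer this question with a simple comparison. Two binaries with equal redshifted masses and spins, but different redshifts, have the same point-particle phase and suffer the same calibration error. Their stars have different masses, so the phase difference between them is due to matter alone. The underlying breaking of the mass–redshift degeneracy by tides is due to Messenger and Read [13], and mass scaling across a catalog has also been used in tests of gravity [14].

Section III identifies the part of the error that accumulates. Sections IV–VI bound the cost of removing the rest and give an estimator. Section VII derives the resulting limit on the radius. All results are analytic.

## II. Gravitational wave analysis

We use the Gaussian likelihood $\log L=-\tfrac12(d-h|d-h)$, with $(g|g')=4\,\mathrm{Re}\int g^*g'/S_n\,df$ and signal-to-noise ratio (SNR) $\rho=(h|h)^{1/2}$.

Let $M=m_1+m_2$ and $M_z=(1+z)M$, and let $\xi$ collect the mass ratio and aligned spins. The detector-frame parameters are $\zeta=(M_z,\xi)$. We call the set of sources with a given $\zeta$ a *cell*. Within a cell, the NS masses vary with redshift.

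On a band that ends before merger, the recorded signal is $h\propto H(f;\zeta)e^{i\Psi}$, with $H>0$ and

$$
\Psi=2\pi ft_c+\phi_c+A(f;\zeta)+\sum_{j=1}^r\lambda_j(m_1,m_2)\,B_j(f;\zeta). \tag{1}
$$

Here $A$ is the sum of the point-particle phase and the calibration phase. The $\lambda_j$ are dimensionless matter parameters set by the EOS. The first is

$$
\lambda_1=\tilde\Lambda=\frac{16}{13}\,\frac{(m_1+12m_2)m_1^4\Lambda(m_1)+(1\leftrightarrow2)}{M^5},
$$

which equals $\Lambda(m)$ at equal masses. All functions are continuous.

We speak of *linear tides* if every $\lambda_j$ is a linear combination of $\Lambda(m_1)$ and $\Lambda(m_2)$ with coefficients that depend on the mass ratio. The tidal phase of the model used in Ref. [2] has this form with $r=1$ [15]. Larger $r$ accommodates terms in $\Lambda^2$, higher multipoles and the low-frequency expansion of dynamical tides, without universal relations among them.

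The unknown ingredients are the EOS and the functions $A$ and $B_j$. Our assumptions are the following.

1. The parameters $(\zeta,z)$ have no systematic error. They come from the early inspiral, together with a counterpart or the distance.
2. The $N$ sources are independent draws from one population. Unless we specialize to a single $\xi$, it has positive density for $m_1,m_2\in[m_-,m_+]$ and $0<z<z_{\max}$, with zero spin in its support.
3. At the mass ratio under consideration, a linear combination of the entries of $p=(1,\lambda_1,\dots,\lambda_r)^T$ that vanishes on an interval of $M$ vanishes for all $M$.

The last assumption holds for any strictly decreasing $\Lambda(m)$ if $r=1$, or if the tides are linear and the masses equal.

## III. Ingredients: Waveform model and data

We first ask what an unlimited catalog determines. The answer requires neither high SNR nor small errors. A *description* consists of an EOS, a population, and a waveform and calibration of the form (1).

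**Theorem 1.** Suppose that two descriptions, unprimed and primed, predict the same distribution of data and assign the same $(\zeta,z)$ to each noise-free signal. Let the first satisfy assumption 2, and assumption 3 at equal masses. In the second, let $B_1'$ lie outside the span of $1$, $f$ and the other $B_j'$. Then there are constants $b,a_j$ such that

$$
\Lambda'(m)=b+\sum_{j=1}^r a_j\lambda_j(m,m),\qquad m\in[m_-,m_+]. \tag{2}
$$

For linear tides this reads $\Lambda'=a\Lambda+b$. Conversely, for linear tides every such $\Lambda'$ with $a\ne0$ belongs to a description that predicts the same data.

*Proof.* Gaussian noise multiplies the characteristic functional of the signal distribution by a factor that never vanishes. The two descriptions therefore have the same distribution of noise-free signals. For almost every source,

$$
A+\sum_j\lambda_jB_j= A'+\sum_j\lambda_j'B_j'\quad\text{modulo span}\{1,f\}.
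$$

By continuity this also holds for nonspinning equal-mass sources.

Fix $M_z$ and apply a linear functional that equals one on $B_1'$ and annihilates $1$, $f$ and the other $B_j'$. This gives Eq. (2), with coefficients that may depend on $M_z$, on the window

$$
[m_-,m_+]\cap\left[\frac{M_z}{2(1+z_{\max})},\frac{M_z}{2}\right].
$$

Windows with nearby $M_z$ overlap in an interval, so by assumption 3 their right-hand sides are the same function. The windows cover $[m_-,m_+]$, which proves Eq. (2).

For the converse, $\Lambda'=a\Lambda+b$ gives $\lambda_j'=a\lambda_j+b\,\kappa_j(\xi)$ for known functions $\kappa_j$. The choice $B_j'=B_j/a$ and $A'=A-(b/a)\sum_j\kappa_jB_j$ leaves every signal unchanged. ∎

For linear tides, then, only two numbers are lost. The mass at which $\Lambda(m)$ has a kink is unaffected by waveform and calibration errors, and so is every ratio

$$
\frac{\Lambda(m_a)-\Lambda(m_b)}{\Lambda(m_c)-\Lambda(m_d)}. \tag{3}
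$$

## IV. Ingredient: Waveform model

We now compute the statistical cost. From here on we use the linear signal approximation [16] and neglect the effect of statistical errors in $(\zeta,z)$ on the matter term. Amplitude errors are orthogonal to phase perturbations and drop out.

Each event has its own nuisance directions: $1$, $f$ and, if desired, the derivatives of $A$ with respect to masses and spins. After minimizing over these, a phase perturbation $g$ has squared norm $\rho^2\langle g,g\rangle_\zeta$. The form $\langle\cdot,\cdot\rangle_\zeta$ is the same throughout a cell. We take $K_{jk}=\langle B_j,B_k\rangle_\zeta$ to be positive definite.

Let the EOS change $\lambda$ by $\ell(m_1,m_2)$, and let $e=(e_0,\dots,e_r)^T$ be the errors in $(A,B_1,\dots,B_r)$. The Fisher information per event about this change, with the errors free, is

$$
I(\ell)=\inf_e\,\mathbb E\left[\rho^2\,\|\ell^TB+p^Te\|_\zeta^2\right], \tag{4}
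$$

where $\mathbb E$ averages over detected sources. Any finite parametrization of the errors retains at least this much information.

**Lemma.** If $e$ is an arbitrary function of $f$ and $\zeta$, then

$$
I(\ell)=\inf_{\Theta(\zeta)}\mathbb E\left[\rho^2(\ell+\Theta p)^TK(\ell+\Theta p)\right], \tag{5}
$$

where $\Theta$ is an $r\times(r+1)$ matrix.

*Proof.* In each cell write $e=\Theta^TB+e^\perp$, with every component of $e^\perp$ orthogonal to all $B_j$. The squared norm in Eq. (4) becomes $(\ell+\Theta p)^TK(\ell+\Theta p)+\|p^Te^\perp\|_\zeta^2$. It is smallest at $e^\perp=0$. ∎

We compare $I$ with two benchmarks. The first, $I_0$, is Eq. (5) with $\Theta=0$ and describes a perfect analysis. The second, $I_*$, restricts $\Theta$ to depend on $\xi$ alone. For $r=1$ it describes an analysis that is perfect except for one offset and one scale of $\tilde\Lambda$ at each $\xi$. Clearly $I\le I_*\le I_0$.

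We will prove bounds $I\ge\gamma I_*$ that hold for all $\ell$, and hence for every EOS parametrization. A quantity with first-order change $F(\ell)$ has variance $\sigma^2=\sup_\ell F(\ell)^2/[NI(\ell)]$, where $\ell$ ranges over the perturbations allowed by the parametrization. Defining $\sigma_*$ and $\sigma_0$ in the same way, such a bound gives

$$
\sigma\le\gamma^{-1/2}\sigma_*. \tag{6}
$$

Consider in particular a catalog with a single $\xi$ and a parametrization that contains the directions $\Theta p$. If $F$ vanishes on those directions, as it does for Eq. (3) with linear tides at equal masses, then

$$
\sup_\ell\frac{F(\ell)^2}{I_*(\ell)}=\sup_{\ell,\Theta}\frac{F(\ell+\Theta p)^2}{I_0(\ell+\Theta p)}=\sup_\ell\frac{F(\ell)^2}{I_0(\ell)}.
$$

In this case $\sigma_*=\sigma_0$, so Eq. (6) is a comparison with the perfect analysis.

We begin with waveform errors alone, which become important first. General relativity has no mass scale, so $A$, $B_j$, their errors and the shape of $H$ depend only on $M_zf$ and $\xi$. We use a band that is fixed in $M_zf$.

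**Theorem 2.** Let the calibration be exact and let $e$ be an arbitrary function of $(M_zf,\xi)$. Suppose that $S_0\le S_n\le\Omega S_0$ at all analyzed frequencies, for some power law $S_0\propto f^\beta$. Then $I\ge I_*/\Omega$.

*Proof.* For the spectrum $S_0$, the form $\langle\cdot,\cdot\rangle_\zeta$ written in the variable $M_zf$ does not depend on $M_z$. The decomposition in the Lemma then has $\Theta=\Theta(\xi)$, so $I[S_0]=I_*[S_0]$.

For a fixed set of sources, replacing $S_0$ by $S_n$ multiplies every squared norm by a factor between $1/\Omega$ and $1$. These inequalities survive minimization. Hence

$$
I[S_n]\ge I[S_0]/\Omega=I_*[S_0]/\Omega\ge I_*[S_n]/\Omega.\qquad∎
$$

No spread in redshift is needed here. As an example, take shot noise $S_n\propto1+x^2$ with $x=f/400\,$Hz, and a band of 400–1400 Hz at $M_z=2.8M_\odot$. For $2\le M_z/M_\odot\le4$ we have $0.7\le x\le4.9$. On this range $(1+x^2)x^{-3/2}$ lies between 1.754 and 2.545, so

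$$
\sigma\le1.21\,\sigma_*. \tag{7}
$$

## V. Ingredient: Data

Calibration errors depend on $f$ rather than $M_zf$. To include them we let $e$ be an arbitrary function of $f$ and $\zeta$, as in the Lemma.

We work at fixed $\xi$. A bound that is uniform in $\xi$ extends to the whole catalog by integration. Set $\mu=\ln M$ and $y=\ln M_z$. Let $J(\mu,y)$ be the joint density of $(\mu,y)$ times $\mathbb E[\rho^2|\mu,y]\,K$, and let $\bar J(\mu)=\int J\,dy$, which we take to be integrable. Equation (5) becomes

$$
I(\ell)=\int dy\,\min_\Theta\int d\mu\,(\ell+\Theta p)^TJ(\ell+\Theta p), \tag{8}
$$

while $I_*(\ell)=\min_\Theta\int d\mu\,(\ell+\Theta p)^T\bar J(\ell+\Theta p)$.

**Theorem 3.**

(a) If $\alpha\ge0$ and $J(\mu,y)\succeq\alpha(y)\bar J(\mu)$ for all $\mu,y$, then $I\ge\gamma I_*$ with $\gamma=\int\alpha\,dy$.

(b) Suppose that $J$ is positive definite for all allowed masses and $0<z<z_{\max}$, and that $J\preceq C\bar J$ for some constant $C$. Then $I\ge\gamma I_*$ for some $\gamma>0$, however small $z_{\max}$ is.

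*Proof.* (a) For each $y$ and $\Theta$, the inner integral in Eq. (8) is at least $\alpha(y)I_*(\ell)$. Integrating over $y$ gives the claim.

(b) Use the norm $\|\ell\|^2=\int\ell^T\bar J\ell\,d\mu$. For each $y$, choose an orthonormal basis $v_k$ of the functions $\Theta p$ with respect to the weight $J(\cdot,y)$. It has at most $r(r+1)$ elements. Define $(T\ell)_k(y)=\int v_k^TJ\ell\,d\mu$. Then $I(\ell)=\|\ell\|^2-\|T\ell\|^2$.

By the Cauchy–Schwarz inequality and $J\preceq C\bar J$, each functional $\ell\mapsto(T\ell)_k(y)$ has squared norm at most $C$. The range of $y$ is bounded, so $T$ is Hilbert–Schmidt. Thus $T^*T$ is compact, and its eigenvalues below one are at most $1-\gamma$ for some $\gamma>0$. It follows that $I(\ell)$ is at least $\gamma$ times the squared distance from $\ell$ to the null space of $I$.

If $I(\ell)=0$, then $\ell$ has the form $\Theta p$ on almost every mass window. As in Theorem 1, overlapping windows force a single such function. The squared distance to the null space is therefore $I_*(\ell)$. ∎

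The bound in part (a) can be evaluated for a cosmological population. Take a scale-invariant reference waveform, a band fixed in $M_zf$, and $S_n\propto f^\beta$. Then $K$ is constant, and the orientation average of $\rho^2$ is proportional to $M_z^{3+\beta}/d_L^2$.

Let the catalog be complete to $z_{\max}$, with any mass distribution that is independent of redshift. Let the merger rate density be $\mathcal R\propto(1+z)^{n-1}E(z)$, where $E$ is the Hubble rate in units of its present value. For $\Omega_m=0.3$ and $z\le2$, this is within 15% of $(1+z)^n$. Since

$$
\frac{dN}{d\ln(1+z)}\propto\frac{\mathcal R\,d_L^2}{(1+z)^2E},
$$

we obtain $J=w(\mu)e^{ky}K$ for $\mu\le y\le\mu+\ln Z$. Here $k=n+\beta$, $Z=1+z_{\max}$, and $w$ collects all factors that depend on $\mu$ alone.

Let $\mu_\pm$ be the endpoints of the mass range, and suppose that $Q=e^{\mu_+-\mu_-}<Z$ and $k\ge0$. Cells with $\mu_+\le y\le\mu_-+\ln Z$ contain every mass. In these cells the ratio of $J$ to $\bar J$ is $ke^{k(y-\mu)}/(Z^k-1)$, which is smallest at $\mu_+$. Integrating this minimum over $y$ gives

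$$
\gamma=\frac{(Z/Q)^k-1}{Z^k-1}, \tag{9}
$$

with the limit $\gamma=1-\ln Q/\ln Z$ at $k=0$. The table lists the resulting upper bounds on $\sigma/\sigma_*$.

| NS masses ($M_\odot$) | $z_{\max}$ | $k=0$ | $k=2$ | $k=3$ |
|---|---|---|---|---|
| 1.2–1.6 | 1 | 1.31 | 1.55 | 1.72 |
| 1.2–1.6 | 2 | 1.17 | 1.41 | 1.59 |
| 1.0–2.0 | 2 | 1.65 | 2.53 | 3.31 |

These bounds hold for every EOS, every $r$ and every mass distribution in the stated range.

At $k=0$ the constant cannot be improved in this generality. Take $r=1$ and a population with three masses, two of them at the endpoints. A cell that misses an endpoint contains at most two masses, which an offset and a scale fit exactly. The other cells have $J=\bar J/\ln Z$. Hence $I=(1-\ln Q/\ln Z)I_*$.

## VI. Assumption: Small errors

The Fisher calculation treats the errors as infinitesimal. We now give an estimator that remains consistent for errors of fixed size, provided the phase residual of each fit can be linearized. We set $r=1$.

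Projecting the data onto the model's tidal phase gives the usual single-event estimate

$$
\hat\Lambda=b_\zeta+a_\zeta\tilde\Lambda+\text{noise}, \tag{10}
$$

where

$$
a_\zeta=\frac{\langle B^{\rm model},B^{\rm true}\rangle_\zeta}{K},\qquad b_\zeta=\frac{\langle B^{\rm model},A^{\rm true}-A^{\rm model}\rangle_\zeta}{K}.
$$

The noise has zero mean and variance $1/W$, with $W=\rho^2K$. We require only that $a_\zeta$ and $b_\zeta$ be bounded, and that $a_\zeta$ exceed a positive constant.

We remove these functions with the partialling-out method of semiparametric regression [17,18], taking the source population as known. Let $\theta$ parametrize the EOS. In each cell, let $g_\theta$ be the residual of $\nabla_\theta\tilde\Lambda_\theta$ after a $W$-weighted regression on $1$ and $\tilde\Lambda_\theta$. By construction,

$$
\mathbb E[Wg_\theta|\zeta]=\mathbb E[Wg_\theta\tilde\Lambda_\theta|\zeta]=0. \tag{11}
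$$

By the Lemma, $\Gamma=\mathbb E[Wgg^T]$ is the matrix of the quadratic form $I$.

This matrix is singular only along the two lost directions. Indeed, if $I(\ell)=0$, the determinant of $(1,\tilde\Lambda,\ell)$ at three redshifts vanishes in almost every cell. By continuity it vanishes at equal masses, and the window argument gives $\delta\Lambda\in\mathrm{span}\{1,\Lambda\}$. We exclude these directions from $\theta$.

The estimator solves

$$
U(\theta)\equiv\frac1N\sum_iW_i\,g_{\theta,i}\,(\hat\Lambda_i-\tilde\Lambda_{\theta,i})=0. \tag{12}
$$

If $\theta_0$ is the true value, Eqs. (10) and (11) give

$$
\mathbb E\,U(\theta)=\mathbb E\left[Wa_\zeta\,g_\theta(\tilde\Lambda_{\theta_0}-\tilde\Lambda_\theta)\right].
$$

This vanishes at $\theta_0$ for all $a_\zeta$ and $b_\zeta$. Its derivative there is $-D$, where $D=\mathbb E[Wa_\zeta gg^T]$ is positive definite. The covariance of $U(\theta_0)$ is $V/N$, with

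$$
V=\Gamma+\mathbb E\left[W^2\{b_\zeta+(a_\zeta-1)\tilde\Lambda\}^2gg^T\right].
$$

We assume the usual smoothness and moment conditions for estimating equations [19]. In particular, a finite $V$ requires omitting or downweighting the very nearest sources. Equation (12) then has a root that is asymptotically normal about $\theta_0$, with covariance $D^{-1}VD^{-1}/N$.

The error thus falls as $N^{-1/2}$. As the model errors tend to zero, the covariance reaches the Fisher bound $\Gamma^{-1}/N$. The method uses only standard single-event estimates.

## VII. Assumption: Low-frequency tides

We keep $r=1$. The catalog supplies a shape $\Lambda_*(m)$, and the true relation is $\Lambda=a\Lambda_*+b$. An absolute radius requires the two constants.

**The scale.** Choose a low-frequency window in which the post-Newtonian tidal phase has fractional accuracy $\epsilon$. Precisely, we assume that the estimate $\hat\Lambda^L$ from this window obeys Eq. (10) with $|a_\zeta-1|\le\epsilon$. We require no accuracy of the point-particle phase or the calibration in the window.

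Let $W^L$ be the weight of this estimate, and let $\Delta$ be $\tilde\Lambda_*$ minus its $W^L$-weighted mean in the cell. Since $\mathbb E[W^L\Delta|\zeta]=0$, all offsets cancel and

$$
\hat a=\frac{\sum_iW_i^L\Delta_i\hat\Lambda_i^L}{\sum_iW_i^L\Delta_i^2}\;\longrightarrow\;a\,\frac{\mathbb E[W^La_\zeta\Delta^2]}{\mathbb E[W^L\Delta^2]}. \tag{13}
$$

The limit is within a fraction $\epsilon$ of $a$. Detector noise contributes a variance $1/\sum_iW_i^L\Delta_i^2$.

For a window of fixed logarithmic width ending at $f_L$, with time and phase marginalized, the leading-order waveform gives $W^L\propto f_L^{10/3-7/3+1-\beta}=f_L^{2-\beta}$. In white noise, halving $f_L$ therefore doubles the noise error on $a$. The shape $\Lambda_*$ is still measured with the full band.

**The offset.** The deformability of the heaviest stars is small. Suppose that $\Lambda(m_+)$ is known to within $\pm\delta$, and estimate $\Lambda(m)$ by adding $\hat a[\Lambda_*(m)-\Lambda_*(m_+)]$ to that value. As $N\to\infty$, the error obeys

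$$
|\delta\Lambda(m)|\le\epsilon\,[\Lambda(m)-\Lambda(m_+)]+\delta. \tag{14}
$$

To first order in $\epsilon$, no method with only these two inputs can do better. The converse in Theorem 1 supplies indistinguishable descriptions that fill this range.

Black hole binaries offer a second way to fix the offset. Write $A=c(f)+P(M_zf;\xi)$, with calibration phase $c$ and point-particle phase $P$, and suppose that black holes have no matter term. Let $\Phi$ be the matter term of the NS binary. For sources with common $\xi$ and any $\nu>1$,

$$
\Psi_{\rm NS}(f;M_z)-\Psi_{\rm BH}(f/\nu;\nu M_z)-\Psi_{\rm BH}(f;\nu M_z)+\Psi_{\rm BH}(f/\nu;\nu^2M_z)=\Phi(f), \tag{15}
$$

modulo $1$ and $f$. To check this, note that the calibration terms sum to $c(f)-c(f/\nu)-c(f)+c(f/\nu)=0$. The point-particle terms cancel between the first two phases and between the last two.

Equation (15) is an analog of the closure phase of radio interferometry [20], and it holds for any form of $\Phi$. One possible choice is $\nu=4$, with redshifted total masses of 4, 16 and $64M_\odot$.

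If such black hole binaries are observed with unbiased parameters, the data determine $\Lambda B$ itself, modulo $1$ and $f$. The equality $(a\Lambda+b)B'=\Lambda B$ at two masses in one cell then forces $b=0$. The right side of Eq. (14) becomes $\epsilon\Lambda(m)$. This is a statement about the large-$N$ limit, and we have not bounded its statistical cost.

**The radius.** As in Ref. [2], we assume a perfect conversion from deformability to radius. With $\Lambda\propto R^6$ at fixed mass [21], $R=13$ km and $\Lambda=650$, Eq. (14) gives

$$
|\delta R|\lesssim22\,\mathrm{m}\,\frac{\epsilon}{0.01}+100\,\mathrm{m}\,\frac{\delta}{30}. \tag{16}
$$

The second term is absent when Eq. (15) applies. A 100 m measurement then needs the tidal phase to about 4.6% in one window of our choice.

The adiabatic tidal phase is known through relative 2.5 post-Newtonian order [22]. Dynamical tides enter at relative order $(f/f_{\rm mode})^2$ [23], which is about 1% at 200 Hz. This suggests a percent-level $\epsilon$, although we do not prove such a value, and low-frequency resonances could increase it.

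## VIII. Conclusions

Waveform and calibration errors are correlated across events, but only a finite-dimensional part of them must accumulate. For linear tides that part is exactly an offset and a scale of $\Lambda(m)$. The rest can be removed at the statistical cost bounded in Theorems 2 and 3. Within our assumptions, the broadband accuracy requirements of Ref. [2] are replaced by requirements on two numbers, and the corresponding radius limit is Eq. (16).

Several limitations remain.

- Theorem 1 holds at any SNR, but the cost bounds and estimators use the linear signal approximation and neglect mass and redshift uncertainty in the matter term. That uncertainty will matter for distant sources without counterparts.
- We assumed unbiased masses and redshifts. This is a stronger assumption for the heavy black holes in Eq. (15) than for NSs. A mass bias that depends on $\zeta$ can be included in the Lemma and Theorem 3(a) by appending the mass derivatives of $\lambda$ to $p$, at the price of further undetermined numbers.
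- Matter effects outside the chosen list $\lambda_j$ are not removed.
- With a spread of mass ratios and spins, the cost factors refer to $I_*$, which has its own free constants at each $\xi$.

A forecast for a specific detector network would require a hierarchical analysis that includes these effects.
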